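\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}{\mathcal}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cospan}{\operatorname{Cospan}}

\begin{document}

\title{Unsolvability of the coherence problem for weak $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\geq 4$ there is a finite computad such that no algorithm decides equality of $n$-cells in the weak $n$-category which it freely generates. This holds for the higher operads of Batanin and Leinster, for every stricter operad whose algebras still represent all weak $n$-categories, and for weak $n$-categories of Segal type. For the last of these we show moreover that every finitely presented group embeds in the group of constraint automorphisms of a cell in a free weak $5$-category. Thus from dimension five onwards no algorithm determines which diagrams of constraints commute. For strict $n$-categories the word problem is solvable in every dimension, so the difficulty is created by the coherence cells alone.
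\end{abstract}
\maketitle

\section{Introduction}

Since the work of Mac Lane \cite{ML} and Kelly \cite{Kel}, coherence has been a definite mathematical problem. Given a kind of categorical structure, one is to describe its free instances well enough to tell when two objects are related by a constraint, and when two composites agree. Sometimes the answer is that all diagrams commute. Sometimes, as for the free braided monoidal category on an object \cite{JS}, the question reduces to a group with solvable word problem. Our subject is the coherence problem for weak $n$-categories, and we show that for $n\geq4$ it has no algorithmic solution.

In the globular approach \cite{Bat98,Lei} a weak $n$-category is an algebra for a contractible operad, and contractibility settles the problem for algebras generated by a globular set. The diagrams met in practice involve cells whose sources and targets are themselves composites, and so are generated by a \emph{computad} \cite{BatC}. A computad has no relations. Nor can its generators serve as relations, as they would in a groupoid, because they are not invertible. Makkai proved that equality of cells in the strict $\omega$-category generated by a finite computad is decidable \cite{Mak}. In dimension two Delpeuch and Vicary gave an efficient algorithm \cite{DV1}. In dimension three one may replace tricategories by Gray-categories \cite{GPS}, and the same authors showed that the word problem for these is at least as hard as recognising the unknot, and conjectured that it is decidable \cite{DV2}. We know of no earlier undecidability result for free weak $n$-categories.

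Batanin and Weber \cite{BW} described the algebras of a normalised operad as categories enriched in a lax monoidal category, with the Gray tensor product and its variants in view. The search for higher analogues of Gray-categories was carried on in \cite{BCW}, and recently in dimension four by Bourke and Lobbia \cite{BL}. One reason for wanting such a semistrict notion is the hope of being able to compute in it.

Our first main result, theorem(\ref{thm:word}), puts a limit on that hope. For $n\geq4$ it encodes the word problem of a finitely presented group in the weak $n$-category generated by a finite computad, and the encoding survives every operadic semistrictification. So a notion of $n$-category defined by a contractible operad either fails to represent some weak $n$-category, or has free algebras with no computable normal forms. The cells which we compare all become equal in the free strict $n$-category. For $n\geq5$ the theorem shows also that one cannot decide whether two $(n-1)$-cells are related by a constraint. Theorem(\ref{thm:word-segal}) is the counterpart in the simplicial approach.

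Our second main result, theorem(\ref{thm:groups}), concerns diagrams made of constraints only, and is proved in the simplicial approach. For $n\geq5$, every finitely presented group occurs as a group of constraint automorphisms of an $(n-1)$-cell in a free weak $n$-category. In this dimension, then, the place held in the classical theorems by the trivial group and the braid groups is taken by all finitely presented groups at once.

The first theorem rests on Mihailova's subgroups of a product of free groups \cite{Mih}. These were applied to braid groups by Makanina \cite{Mkn}, and to the Hurwitz equivalence problem by Liberman and Teicher \cite{LT}. Our equations between $4$-cells are relatives of Hurwitz moves, although the reduction does not use \cite{LT}. The second theorem was suggested by the method of Zariski and van Kampen for computing the fundamental group of a complement in four-space, and uses Artin's action of braids on a free group \cite{Art}. An earlier undecidability theorem for a free categorical construction is that of Dawson, Par\'e and Pronk \cite{DPP}, which concerns the adjoining of adjoints to a category.

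In section(\ref{sec:contr}) we use the results of \cite{BW} to pass between contractible operads of different dimensions, and in section(\ref{sec:comp}) we define computads and semistrictifications. Section(\ref{sec:sub}) associates a weak $4$-category to a subgroup of a braid group, and section(\ref{sec:word}) deduces the first theorem. We turn to the simplicial approach in section(\ref{sec:segal}), and prove the second theorem in section(\ref{sec:groups}).

Three questions are left open. We do not decide the word problem in dimension three, so the bound $n\geq4$ is optimal only if the conjecture of \cite{DV2} holds. We do not know whether commutativity of diagrams of constraints is decidable in dimension four. Finally, we do not prove theorem(\ref{thm:groups}) for the globular definitions.

\section{Contractible operads}\label{sec:contr}

This section collects four ways of changing the dimension of a contractible operad. The first two come from the correspondence between operads and multitensors.

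Let $n\geq1$ be finite, and let $\ca T$ be the strict $n$-category monad on $n$-globular sets. By an \emph{$n$-operad} we mean a cartesian monad morphism $A\to\ca T$ which is normalised, in that $AX$ and $X$ have the same $0$-cells. The cells of $\ca T1$ are pasting diagrams, and the cells of $A1$ over a pasting diagram $\pi$ are the \emph{operations of arity $\pi$}. We write $D_j$ for the $j$-dimensional globe and $\partial D_j$ for its boundary.

\begin{definition}
A map of $n$-globular sets is a \emph{trivial fibration} when it has the right lifting property with respect to $\partial D_j\to D_j$ for $0\leq j\leq n$, and parallel $n$-cells with the same image are equal. An $n$-operad $A$ is \emph{contractible} when $A1\to\ca T1$ is a trivial fibration.
\end{definition}

We recall theorem(8.1) and corollary(8.3) of \cite{BW}. A $\ca T$-multitensor is a lax monoidal structure on $n$-globular sets with a cartesian morphism to $\ca T^{\times}$, where $\ca T^{\times}_p(X_1,\dots,X_p)=\prod_i\ca TX_i$. There is an equivalence $A\mapsto\overline A$ between $(1+n)$-operads and $\ca T$-multitensors, under which $A$-algebras are the categories enriched for $\overline A$. The single hom of $A1$ is $\coprod_p\overline A_p(1,\dots,1)$. Hence $A$ is contractible if and only if each of the maps
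\begin{equation}\label{eq:contr}
\overline A_p(1,\dots,1)\longrightarrow(\ca T1)^p
\end{equation}
is a trivial fibration.

\begin{lemma}\label{lem:hom}
\begin{enumerate}
\item For a contractible $(1+n)$-operad $A$ there is a contractible $n$-operad $A'$ which acts on the homs of every $A$-algebra, functorially in $A$ and in the algebra.
\item For a contractible $n$-operad $A$ there is a contractible $(1+n)$-operad $EA$ whose algebras are the categories enriched in $A$-algebras for the cartesian product. One has $(EA)'=A$, with the given action on homs.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): the monad $\overline A_1$ has a cartesian morphism to $\ca T$, and acts on homs by \cite[lemma(2.7)]{BW}. Let $A'$ consist of its operations whose $0$-dimensional source and target are the unit. This is normalised, and it is contractible by the case $p=1$ of (\ref{eq:contr}).

(2): let $EA$ correspond to the $\ca T$-multitensor $A^{\times}$. Its algebras are identified in \cite[proposition(2.8)]{BW}. The maps (\ref{eq:contr}) are powers of $A1\to\ca T1$, and so are trivial fibrations.
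\end{proof}

For an $A$-algebra $X$, its \emph{suspension} is the $EA$-algebra with objects $0$ and $1$, whose hom from $0$ to $1$ is $X$, whose hom from $1$ to $0$ is empty, and whose other homs are terminal.

An algebra for a contractible $1$-operad is a category. So by lemma(\ref{lem:hom}) it makes sense to speak of isomorphic $(n-1)$-cells in an algebra for a contractible $n$-operad. An algebra for a contractible $2$-operad becomes a bicategory once operations for identities and binary composites are chosen. Indeed contractibility supplies the constraints, and each axiom compares two parallel $2$-dimensional operations of the same arity.

Now let $A$ be a contractible $n$-operad with $n\geq2$, and let $X$ be an $A$-algebra. Form $hA$ by discarding the $n$-dimensional operations and identifying parallel $(n-1)$-dimensional operations of the same arity. Form $hX$ by discarding the $n$-cells and identifying isomorphic $(n-1)$-cells.

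\begin{lemma}\label{lem:h}
$hA$ is a contractible $(n-1)$-operad and $hX$ is an $hA$-algebra, functorially in $A$ and $X$.
\end{lemma}
\begin{proof}
Substitution respects arity and parallelism, so $hA$ is an operad, and it is contractible by construction. Let $\theta$ and $\theta'$ be parallel $(n-1)$-dimensional operations of arity $\pi$. There is exactly one operation $\theta\to\theta'$ whose arity is obtained from $\pi$ by replacing each $(n-1)$-cell with an $n$-cell. For $\theta=\theta'$ it makes $\theta$ a functor of its $(n-1)$-dimensional arguments, and in general it gives a natural isomorphism $\theta\cong\theta'$. In both cases the equations to be checked are between parallel $n$-dimensional operations of the same arity. Thus the action of $A$ descends to $hX$.
\end{proof}

For $1\leq k\leq n$, parallel $k$-cells of $X$ are \emph{equivalent} when they become equal in $h^{n-k}X$. For $k=n$ this means equal, and for $k=n-1$ it means isomorphic.

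Our last construction adds a dimension at the top. A $(1+n)$-globular set is the same as a graph $X_1\rightrightarrows X_0$ in $n$-globular sets whose two maps are identities below dimension $n$. Call a category object \emph{shallow} when its underlying graph is of this kind.

\begin{lemma}\label{lem:sharp}
For a contractible $n$-operad $A$ there is a contractible $(1+n)$-operad $A^{\sharp}$ whose algebras are the shallow category objects in $A$-algebras, and $hA^{\sharp}=A$.
\end{lemma}
\begin{proof}
Let $R$ be the monad on $(1+n)$-globular sets which freely adds composites of $(1+n)$-cells along $n$-cells. Its algebras are the shallow category objects in $n$-globular sets. The monad $A$ acts termwise on the graphs above, because $(AX)_j$ depends only on the cells of $X$ of dimension at most $j$. Since $A$ preserves pullbacks, it lifts to a monad on $R$-algebras. Therefore $A^{\sharp}=AR$ is a monad with the stated algebras.

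The algebras of $\ca T^{\sharp}$ are the strict $(1+n)$-categories, and $A\to\ca T$ induces a cartesian monad morphism $A^{\sharp}\to\ca T^{\sharp}$. Up to dimension $n$ the operations of $A^{\sharp}$ are those of $A$. A $(1+n)$-dimensional operation of arity $\pi$ is an operation $\theta$ of $A$ whose arity is the boundary of $\pi$, and its source and target are both $\theta$. As parallel $n$-dimensional operations of the same arity are equal, $A^{\sharp}$ is contractible.
\end{proof}

In particular an $A$-algebra, regarded as a discrete category object, is an $A^{\sharp}$-algebra, and $h$ recovers it.

\section{Computads and semistrictification}\label{sec:comp}

Here we fix the meaning of the terms in our first theorem. Let $W$ be a contractible $n$-operad which admits a morphism to every contractible $n$-operad, and call its algebras \emph{weak $n$-categories}. Leinster's initial operad with contraction is such an operad \cite[chapter 9]{Lei}. So is Batanin's \cite{Bat98}, by the comparison of the two notions of contraction in \cite{Cot}.

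An algebra for an $n$-operad $A$ is \emph{free on a finite computad of dimension $k$} when it is obtained from the empty algebra by finitely many pushouts along the maps $A\partial D_j\to AD_j$ with $j\leq k$. Each pushout adjoins one generating cell between a parallel pair of cells already constructed. A morphism out of such an algebra is given by choosing successively an image for each generator. In particular it lifts along any trivial fibration of algebras.

A morphism of operads $\rho:W\to A$ induces a restriction functor $\rho^*$ on algebras. Its left adjoint $\rho_!$ sends the free $W$-algebra on a finite computad to the free $A$-algebra on the corresponding computad.

\begin{definition}\label{def:semi}
The morphism $\rho$ is a \emph{semistrictification} when for every weak $n$-category $X$ there are an $A$-algebra $Y$ and morphisms of weak $n$-categories
\[ X\xleftarrow{\ p\ }Z\xrightarrow{\ q\ }\rho^*Y \]
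such that $p$ is a trivial fibration, and parallel cells of $Z$ with equivalent images under $q$ are equivalent.
\end{definition}

The identity of $W$ is an example. The condition is deliberately weak. It holds if each $X$ is joined to an $A$-algebra by a span of trivial fibrations. It holds also if each $X$ has a weak functor to an $A$-algebra, in the sense of Garner \cite{Gar}, which reflects equivalence of parallel cells.

\section{Weak $4$-categories from subgroups}\label{sec:sub}

We begin with an equation which holds in every monoidal category and involves a subgroup. We then build a weak $4$-category in which the equation detects that subgroup exactly, and show that the relevant group acts by constraints.

Let $\ca M$ be a monoidal category, written as though it were strict, and call the endomorphisms of its unit $I$ \emph{scalars}. If $g$ is an invertible object, then $z\mapsto z\otimes1_g$ is a bijection from scalars to endomorphisms of $g$. So we may define a scalar $g\cdot z$ by
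\[ (g\cdot z)\otimes1_g=1_g\otimes z. \]
This depends only on the isomorphism class of $g$, and gives an action on scalars of the group of isomorphism classes of invertible objects. For any isomorphism $\varepsilon:g\otimes\overline g\to I$ one has
\begin{equation}\label{eq:conj}
g\cdot z=\varepsilon\circ(1_g\otimes z\otimes1_{\overline g})\circ\varepsilon^{-1}.
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $g_1,\dots,g_p$ be invertible objects, let $\alpha_i:I\to g_i$ be arbitrary morphisms, and put $\alpha=\alpha_1\otimes\dots\otimes\alpha_p$. Then $\alpha\circ(g\cdot z)=\alpha\circ z$ for every scalar $z$ and every $g$ in the subgroup generated by the $g_i$.
\end{lemma}
\begin{proof}
By the interchange law
\[ \alpha_i\circ z=(1_{g_i}\otimes z)\circ\alpha_i=((g_i\cdot z)\otimes1_{g_i})\circ\alpha_i=\alpha_i\circ(g_i\cdot z). \]
Also $\alpha\circ z=\alpha_1\otimes\dots\otimes(\alpha_i\circ z)\otimes\dots\otimes\alpha_p$ for each $i$. Thus the equation holds for $g=g_i$. The elements $g$ for which it holds for all $z$ form a subgroup.
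\end{proof}

Let $B_m$ be the braid group, with generators $\sigma_1,\dots,\sigma_{m-1}$. The braid category $\mathbb B$ is the braided strict monoidal category whose objects are the natural numbers and in which $\End(m)=B_m$. Given a subgroup $H\leq B_6$, put $\Omega=B_6/H$, and let $o\in\Omega$ be the coset $H$.

We enlarge $\mathbb B$ to a $2$-category $\ca M_H$. For $m<6$ the only $2$-cells between elements of $B_m$ are identities. For $m>6$ there is exactly one $2$-cell between any two elements of $B_m$. For $g,g'\in B_6$, a $2$-cell $g\Rightarrow g'$ is a subset
\[ S\subseteq\{\,\omega\in\Omega : g\omega=g'\omega\,\}. \]
Vertical composition is intersection, with identity $\Omega$. The horizontal composite of $S:g\Rightarrow g'$ with $S':f\Rightarrow f'$ is
\[ \{\,\omega\in S' : f\omega\in S\,\}:gf\Rightarrow g'f'. \]
The interchange law holds because $f$ and $f'$ agree on $S'$. In the monoidal category $\End(6)$ the scalars are the subsets of $\Omega$, and the action defined above is $g\cdot S=gS$.

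The tensor product of $\mathbb B$ extends to a $2$-functor on $\ca M_H$, for which the braiding is $2$-natural. To see this, consider a tensor product of objects $m_1,\dots,m_p$, where we may omit any which are $0$, as $0$ is to be a strict unit. If $p\geq2$ and $\sum m_i\leq6$, then only identity $2$-cells occur in the factors. If $\sum m_i>6$, then $2$-cells in the product are determined by their boundaries. In either case there is one possible definition, and the axioms follow from those of $\mathbb B$. Thus $\ca M_H$ is a category object in braided strict monoidal categories, whose source and target maps are identities on objects.

Gray-categories are the algebras of a contractible $3$-operad $\ca G$ \cite{Bat98,BCW}. A braided strict monoidal category is a Gray-category with one object and one $1$-cell, whose interchanger is the braiding \cite{GPS}. This construction preserves pullbacks. Applying it to $\ca M_H$ gives a shallow category object in Gray-categories, and so by lemma(\ref{lem:sharp}) an algebra $X_H$ for the contractible $4$-operad $\ca G^{\sharp}$. The $2$-cells, $3$-cells and $4$-cells of $X_H$ are the objects, $1$-cells and $2$-cells of $\ca M_H$.

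Let $F_2$ be the free group on two generators. The elements $\sigma_1^2$ and $\sigma_2^2$ generate a free subgroup of $B_3$, since their images in $SL_2(\mathbb Z)$ are the matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$. As $B_3\times B_3$ embeds in $B_6$, we may identify
\[ F_2\times F_2=\langle\sigma_1^2,\sigma_2^2\rangle\times\langle\sigma_4^2,\sigma_5^2\rangle\leq B_6. \]

Now let $B\to\ca G^{\sharp}$ be a morphism of contractible $4$-operads, and choose operations of $B$ for identities, binary composites and whiskerings. Let $V$ be a $B$-algebra, let $*$ be an object of $V$ with identity $1$-cell $e$, and let $x:e\to e$ be a $2$-cell. By lemma(\ref{lem:hom}) the iterated hom $\ca B=V(*,*)(e,e)$ is a bicategory, and $x$ is one of its objects. By lemma(\ref{lem:h}) the category $h\ca B$ is the endomorphism category of $e$ in the bicategory $(hV)(*,*)$. So it is monoidal, with tensor product the vertical composition of $2$-cells of $V$. Let $c=x^{\otimes6}$, with any bracketing.

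\begin{lemma}\label{lem:EH}
There is a homomorphism $\varphi:F_2\times F_2\to\Aut_{h\ca B}(c)$, and for each $g$ a $3$-cell representing $\varphi(g)$, with the following property. Every morphism of $B$-algebras $V\to X_H$ which sends $x$ to the object $1$ of $\mathbb B$ sends this $3$-cell to the braid $g$.
\end{lemma}
\begin{proof}
We follow the Eckmann--Hilton argument, keeping track of images in $X_H$. Between two parallel $2$-dimensional operations of the same arity there is a $3$-dimensional operation of the corresponding degenerate arity. Its values are \emph{constraints}, and they are invertible in $hV$.

Suppose the arity is a point, a single $1$-cell, or a vertical string of $2$-cells. The free Gray-category on such a diagram is strict, so the two operations have the same image in $\ca G$, and the constraint is sent to an identity of $X_H$. Write $y\approx y'$ when the $2$-cells $y$ and $y'$ are joined by a composite of whiskered constraints with these arities.

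Denote composition along $0$-cells by a dot, and vertical composition by $\circ$. Choose operations $\lambda_f:e\cdot f\to f$ and $\rho_f:f\cdot e\to f$, and operations $\overline\lambda_f$ and $\overline\rho_f$ in the opposite directions. Put $\lambda=\lambda_e$ and $\overline\lambda=\overline\lambda_e$. Constraints whose arity is one $2$-cell give
\[ x\approx\lambda\circ(e\cdot x)\circ\overline\lambda,\qquad x\approx\rho_e\circ(x\cdot e)\circ\overline\rho_e. \]
Constraints whose arity is a point give $\rho_e\approx\lambda$, $\overline\rho_e\approx\overline\lambda$ and $\overline\lambda\circ\lambda\approx1$. Hence
\[ \lambda\circ\bigl((x\cdot e)\circ(e\cdot x)\bigr)\circ\overline\lambda\ \approx\ x\circ x\ \approx\ \lambda\circ\bigl((e\cdot x)\circ(x\cdot e)\bigr)\circ\overline\lambda. \]
The two inner composites are the values at $(x,x)$ of parallel operations whose arity is two $2$-cells side by side. The constraint between them is sent to the interchanger of $X_H$ or its inverse, because parallel $3$-dimensional operations of $\ca G$ of the same arity are equal. Choosing the direction suitably, we obtain a $3$-cell $\sigma:x\circ x\to x\circ x$, invertible in $h\ca B$, which is sent to $\sigma_1\in B_2$. Reversing each step gives a representative of its inverse, which is sent to $\sigma_1^{-1}$.

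Applying $\sigma$ to adjacent factors of $c$, with the help of associativity constraints, gives automorphisms of $c$ which are sent to $\sigma_1,\dots,\sigma_5$. The first two commute with the last two in $h\ca B$, by functoriality of the tensor product. Their squares therefore define $\varphi$. We represent $\varphi(g)$ by a composite of the chosen $3$-cells.
\end{proof}

\section{The word problem}\label{sec:word}

We now combine the lemmas of the previous section with a group-theoretic construction. Every finitely presented group embeds in one with two generators, and by the theorem of Novikov and Boone there is such a group with unsolvable word problem \cite[chapter IV]{LS}.

For $Q=\langle y_1,y_2\mid r_1,\dots,r_q\rangle$, Mihailova's subgroup \cite{Mih} is the subgroup $H\leq F_2\times F_2$ generated by
\[ (y_1,y_1),\quad(y_2,y_2),\quad(r_1,1),\ \dots,\ (r_q,1). \]
We call these generators $g_1,\dots,g_p$. The subgroup contains every conjugate of each $(r_i,1)$, and the two coordinates of any of its elements agree in $Q$. So $(w,1)\in H$ if and only if $w=1$ in $Q$.

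\begin{theorem}\label{thm:word}
Let $4\leq k\leq n$, and let $Q$ be a finitely presented group on two generators. There are a weak $n$-category $P$, free on a finite computad of dimension $k$, and parallel $k$-cells $u_w$ of $P$ indexed by the words $w$ in the generators of $Q$ and their inverses, such that:
\begin{enumerate}
\item $u_w$ is a binary composite, computable from $w$, of cells taken from a fixed finite set.
\item For every semistrictification $\rho$, the images of $u_w$ and $u_1$ in $\rho^*\rho_!P$ are equivalent if and only if $w=1$ in $Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $H$ be Mihailova's subgroup, regarded as a subgroup of $B_6$. Suspend $X_H$ a total of $k-4$ times, and then add only identity cells in dimensions $k+1,\dots,n$. By lemmas(\ref{lem:hom}) and (\ref{lem:sharp}) the result $X$ is an algebra for a contractible $n$-operad. Choose a morphism from $W$ to this operad, so that $X$ is a weak $n$-category. Applying $h$ to this morphism $n-k$ times, and then $(-)'$ a further $k-4$ times, gives a morphism of contractible $4$-operads $B\to\ca G^{\sharp}$.

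For a weak $n$-category $Y$ with a chosen $(k-4)$-cell $*$, let $V(Y)$ be the $(k-4)$-fold iterated hom of $h^{n-k}Y$ of which $*$ is an object. It is a $B$-algebra, functorially in $Y$. Its cells of dimension $j<4$ are $(j+k-4)$-cells of $Y$, and its $4$-cells are equivalence classes of $k$-cells. For the evident choice of $*$ in $X$ one has $V(X)=X_H$.

We construct $P$ in three steps, naming cells by their dimension in $V$. Start with the free algebra on $D_{k-4}$, whose top cell is $*$. Next adjoin a $2$-cell $x:e\to e$. Lemma(\ref{lem:EH}) now provides $c$, $\varphi$, and $3$-cells $\widetilde g_i:c\to c$ representing the $\varphi(g_i)$. Finally adjoin $4$-cells
\[ t:1_c\to1_c,\qquad\alpha_i:1_c\to\widetilde g_i\quad(1\leq i\leq p). \]
Let $\ca M$ be the monoidal category of endomorphisms of $c$ in the bicategory $V(P)(*,*)(e,e)$. The group $F_2\times F_2$ acts on its scalars through $\varphi$. With $\alpha=\alpha_1\otimes\dots\otimes\alpha_p$, put
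\[ u_w=\alpha\circ\bigl((w,1)\cdot t\bigr). \]
To obtain a representing $k$-cell, apply formula(\ref{eq:conj}) once for each letter of $w$. This requires a fixed choice of $\overline g$, $\varepsilon$, $\varepsilon^{-1}$ and the unit constraints for each of the four possible letters, and so (1) holds.

If $w=1$ in $Q$ then $(w,1)\in H$, and $u_w=u_1$ in $\ca M$ by lemma(\ref{lem:scalar}). So these cells are equivalent in $P$, and hence in $\rho^*\rho_!P$.

For the converse, define $i:P\to X$ by sending $*$ to $*$, $x$ to the object $1$ of $\mathbb B$, and $t$ and all the $\alpha_j$ to the subset $\{o\}$ of $\Omega$. This is legitimate because $\widetilde g_j$ is sent to the braid $g_j\in H$, which fixes $o$. Then $i(\alpha)=\{o\}$, and
\[ i(u_w)=\{o\}\cap\{(w,1)o\}. \]
If $w\neq1$ in $Q$ this is empty, whereas $i(u_1)=\{o\}$. So $i(u_w)$ and $i(u_1)$ are not equivalent in $X$.

Choose a span $X\leftarrow Z\to\rho^*Y$ as in definition(\ref{def:semi}), and lift $i$ to a morphism $P\to Z$. The composite $P\to\rho^*Y$ factors through $\rho^*\rho_!P$. If $u_w$ and $u_1$ are equivalent there, then they are equivalent in $\rho^*Y$, hence in $Z$, and hence in $X$. Therefore $w=1$ in $Q$.
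\end{proof}

In a strict $n$-category the constraints are identities, so $\varphi$ becomes trivial and all the $u_w$ become equal. Taking $Q$ to have unsolvable word problem, and $k=n$ or $k=n-1$, gives the following.

\begin{corollary}\label{cor:word}
Let $A$ be $W$, or the codomain of any semistrictification.
\begin{enumerate}
\item For $n\geq4$ there is a finite computad such that equality of $n$-cells in the free $A$-algebra on it is undecidable. In particular there is no algorithm which reduces these cells to unique normal forms.
\item For $n\geq5$ there is a finite computad with no generators of dimension $n$ such that, in the free $A$-algebra on it, it is undecidable whether two parallel $(n-1)$-cells are isomorphic.
\end{enumerate}
\end{corollary}

Nor can equations between cells be tested in finite examples.

\begin{corollary}
For $n\geq4$ there is a weak $n$-category, free on a finite computad, with two distinct parallel $n$-cells which are identified by every morphism to a finite weak $n$-category.
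\end{corollary}
\begin{proof}
Take $k=n$, a group $Q$ which is not residually finite, and a word $w$ which is non-trivial in $Q$ but trivial in every finite quotient of $Q$. Given a morphism from $P$ to a finite algebra, $F_2\times1$ acts there on a finite set of scalars, with a kernel $N$ of finite index. By the choice of $w$ one has $(w,1)=g\nu$ with $g\in H$ and $\nu\in N$. Lemma(\ref{lem:scalar}) then identifies $u_w$ with $u_1$.
\end{proof}

\begin{remark}
The proof of theorem(\ref{thm:word}), with $\rho$ the identity, applies to Leinster's weak $\omega$-categories for any finite $k\geq4$. One calls two cells equivalent when a weakly invertible cell joins them. By \cite{FHM} this is an equivalence relation which is preserved by all operations, and which relates the values of parallel operations of the same arity. This replaces lemma(\ref{lem:h}). So equivalence of $4$-cells in the free weak $\omega$-category on a suitable finite computad is undecidable.
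\end{remark}

\section{Weak $n$-categories of Segal type}\label{sec:segal}

For the rest of the paper we work in the simplicial approach. We take $(\infty,k)$-categories to be defined by iterated enrichment \cite{GH}. They are equivalent to Segal $k$-categories and to $k$-fold complete Segal spaces \cite{HauR}. A \emph{weak $n$-category of Segal type} is an $(\infty,n)$-category in which the $n$-cells with any given boundary form a discrete space.

An $(\infty,k)$-category is free on a finite computad when it is built from the empty one by finitely many pushouts along the maps $\partial D_j\to D_j$ with $j\leq k$. For $n\geq k$, replacing its spaces of $n$-cells by their sets of components gives the free weak $n$-category of Segal type on that computad. When $n=k+1$ there are no generators of dimension $n$, so the $n$-cells are the \emph{constraints}. The group of constraint automorphisms of a $k$-cell $v$ is the fundamental group at $v$ of the space of $k$-cells with the same boundary.

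We shall use three standard facts, in which $\ca E$ denotes the operad of little $2$-discs.
\begin{enumerate}
\item[(S1)] For an object $*$ of an $(\infty,4)$-category, the endomorphisms of $1_*$ form an $\ca E$-monoidal $(\infty,2)$-category, functorially. Every $\ca E$-monoidal $(\infty,2)$-category is obtained in this way from its double delooping \cite[section 6.3]{GH}.
\item[(S2)] The operad $\ca E$ is equivalent to the operad of coloured braids in groupoids, whose algebras in categories are the braided strict monoidal categories \cite[chapters 5 and 6]{Fre}.
\item[(S3)] The suspension of $X$, which has two objects with $X$ as the hom between them, is left adjoint to taking the hom of a bipointed higher category. It sends $\partial D_j\to D_j$ to $\partial D_{j+1}\to D_{j+1}$, and so preserves freeness on a finite computad.
\end{enumerate}

\begin{theorem}\label{thm:word-segal}
For $n\geq4$ there is a finite computad such that equality of $n$-cells in the free weak $n$-category of Segal type on it is undecidable.
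\end{theorem}
\begin{proof}
By (S3) we may take $n=4$. Let $Q$ and $H$ be as in section(\ref{sec:word}). Start with an object $*$ and a generating $2$-cell $x:1_*\to1_*$. By (S1) the braid group $B_6$ acts on $c=x^{\otimes6}$, and this action takes the place of lemma(\ref{lem:EH}). Adjoin $t$ and the $\alpha_i$, and define $u_w$, as in the proof of theorem(\ref{thm:word}). Lemma(\ref{lem:scalar}), applied in the homotopy bicategory of $\End(1_*)$, gives $u_w\simeq u_1$ when $w=1$ in $Q$.

The operad of coloured braids acts on the $2$-category $\ca M_H$, which by (S2) is therefore an $\ca E$-monoidal $(\infty,2)$-category. Map to its double delooping by sending $x$ to $1$, and $t$ and the $\alpha_i$ to $\{o\}$. As before, this separates $u_w$ from $u_1$ when $w\neq1$ in $Q$.
\end{proof}

\section{Groups as groups of constraints}\label{sec:groups}

We shall now embed an arbitrary finitely presented group in a group of constraints. It may help to picture a $4$-cell as a two-dimensional complex in four-space, and a generating scalar as a point of its complement. Moving the point along a loop gives a constraint. The proof does not depend on this picture. We first construct these constraints and find relations between them, and then use cospans of groups to show that there are no further relations.

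\subsection{Loops of a scalar}

Let $K_m$ be the group of pure braids on $1+m$ strands which become trivial when the first strand is removed. Let $B_m$ act on the last $m$ strands. For $1\leq j\leq m$, let $\delta_j\in K_m$ be the double braiding of the first strand with the block formed by the next $j$ strands. The group $K_m$ is free of rank $m$, and is generated by conjugates of $\delta_1$ by elements of $B_m$ \cite{Art}. For $\xi\in\ca E(m)$, let $\Ext(\xi)$ be the homotopy fibre at $\xi$ of the map $\ca E(1+m)\to\ca E(m)$ which forgets the first disc. It is connected, with fundamental group $K_m$.

Let $\ca B$ be an $\ca E$-monoidal $(\infty,2)$-category with unit $I$. We write $\End(f)$ for the space of $2$-morphisms $f\Rightarrow f$, and $\ast$ for horizontal composition. For any $(\infty,2)$-category $J$, the space $\Map(J,\ca B)$ is an $\ca E$-algebra, naturally in $J$. Let $J_0$ be generated by an object and an endomorphism of its identity $1$-morphism, and put $Z=\Map(J_0,\ca B)$. The projection from $Z$ to the space of objects has fibres $\End(1_y)$. It has a section given by identities, and both maps are morphisms of $\ca E$-algebras.

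Fix $t\in\End(1_I)$, and let $y=(y_1,\dots,y_m)$ be a list of objects. Since $t$ lies over the unit, the map $\xi'\mapsto\xi'(t,y_1,\dots,y_m)$ from $\ca E(1+m)$ to $Z$ lies over the map $\xi\mapsto\xi(y)$. On fibres it gives
\[ \ell_y:\Ext(\xi)\longrightarrow\End(1_{\xi(y)}). \]
By construction these maps are compatible with substitution in $\ca E$, with permutations, and with transport along paths in $\ca E(m)$, and they are preserved by $\ca E$-monoidal functors.

\begin{lemma}\label{lem:loop}
\begin{enumerate}
\item If every $y_j$ is $I$, then $\ell_y$ is null-homotopic.
\item Given $1$-morphisms $f_j:y_j\to y'_j$, put $f=\xi(f_1,\dots,f_m)$. Then the maps $f\ast\ell_y$ and $\ell_{y'}\ast f$ from $\Ext(\xi)$ to $\End(f)$ are homotopic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): by the unit laws, $\ell_y$ factors through the homotopy fibre of $\ca E(1)\to\ca E(0)$, which is contractible.

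(2): let $J_1$ be generated by a $1$-morphism and an endomorphism of it. Let $J_s$ and $J_t$ be obtained by attaching $J_0$ to $D_1$ at its source and at its target. Whiskering defines functors $J_1\to J_s$ and $J_1\to J_t$, compatible with the inclusions of $D_1$ and the retractions onto $D_1$. So one has morphisms of $\ca E$-algebras
\[ \Map(J_s,\ca B)\longrightarrow\Map(J_1,\ca B)\longleftarrow\Map(J_t,\ca B) \]
over and under $\Map(D_1,\ca B)$. Each of the three has a point over $1_I$ determined by $t$, and the two morphisms preserve these points. Carry out the construction of $\ell$ in all three algebras, using this point and the list $(f_1,\dots,f_m)$. The outer two give $\ell_y$ and $\ell_{y'}$, and both are sent to the same map $\Ext(\xi)\to\End(f)$.
\end{proof}

Now fix an object $x$, and let $c=x^{\otimes m}$ be the value of some $\xi$ at $(x,\dots,x)$. Write $\ell$ for the corresponding map, and $\tau\in\End(1_c)$ for its value at a base point. For a $1$-morphism $f$ with source $c$, let $N(f)$ be the kernel of the homomorphism $K_m\to\pi_1(\End(f),f\ast\tau)$ induced by $f\ast\ell$. As it is normal, changes of base point do not affect it.

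\begin{lemma}\label{lem:kill}
Let $0<j<m$, let $d:x^{\otimes j}\to I$ and $d':x^{\otimes(m-j)}\to I$ be $1$-morphisms, and let $b\in B_m$. For $f=(d\otimes d')b$, the group $N(f)$ contains $b^{-1}\delta_jb$ and $b^{-1}\delta_mb$.
\end{lemma}
\begin{proof}
Suppose first that $b=1$. We may take $\xi=\zeta(\zeta_1,\zeta_2)$, with $\zeta$ binary and $\zeta_1$ of arity $j$. Substitution gives a map $\Ext(\zeta)\to\Ext(\xi)$. On fundamental groups it is cabling, so its image contains $\delta_j$ and $\delta_m$. The restriction of $\ell$ along this map is $\ell_y$ for $y=(x^{\otimes j},x^{\otimes(m-j)})$. By lemma(\ref{lem:loop}) it becomes null-homotopic after whiskering with $d\otimes d'$.

For general $b$, transport around the loop $b$ in the space of unordered configurations gives a homotopy $b\ast\ell\simeq(\ell\mu_b)\ast b$, where $\mu_b$ is the monodromy on $\Ext(\xi)$. Up to an inner automorphism, $\mu_b$ induces $\gamma\mapsto b\gamma b^{-1}$ on $K_m$. So $N(f)$ contains $b^{-1}N(d\otimes d')b$.
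\end{proof}

\subsection{Cospans of groups}

Let $\ca Y$ be the category of pairs $(A,a)$, where $A$ is a group and $a\in A$. It is monoidal under free product, with $(A,a)\otimes(A',a')=(A*A',aa')$. Define $A*A'\to A'*A$ to be the identity on $A'$ and conjugation $g\mapsto a'ga'^{-1}$ on $A$. This sends $aa'$ to $a'a$, is natural and invertible, and satisfies the hexagon axioms by inspection. So $\ca Y$ is braided monoidal. It has pushouts, computed as for groups, and the functor $\otimes:\ca Y\times\ca Y\to\ca Y$ preserves them.

Let $L$ be the infinite cyclic group paired with its generator, and let $M$ be the infinite cyclic group $\langle s\rangle$ paired with its identity element. Then $L^{\otimes m}=(F_m,x_1\cdots x_m)$, where $F_m$ is free on $x_1,\dots,x_m$. The action of $B_m$ on it is Artin's:
\[ \sigma_j(x_j)=x_jx_{j+1}x_j^{-1},\qquad\sigma_j(x_{j+1})=x_j, \]
with the other generators fixed. For a non-empty set $S=\{i_1<\dots<i_j\}$ put $x_S=x_{i_1}\cdots x_{i_j}$. There is a braid $b_S$ with
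\begin{equation}\label{eq:bS}
b_S^{-1}(x_1\cdots x_j)=x_S.
\end{equation}
Indeed $\sigma_i^{-1}$ sends $x_i$ to $x_{i+1}$, and fixes every generator other than these two. So one may move $x_j$ up to $x_{i_j}$, then $x_{j-1}$ up to $x_{i_{j-1}}$, and so on.

\begin{lemma}\label{lem:lambda}
There is an isomorphism $\lambda:K_m\to F_m$ such that $\gamma\in K_m$ acts on $M\otimes L^{\otimes m}=\langle s\rangle*F_m$ by fixing $F_m$ and sending $s$ to $\lambda(\gamma)^{-1}s\lambda(\gamma)$. It satisfies $\lambda(\delta_j)=(x_1\cdots x_j)^{-1}$, and $\lambda(b\gamma b^{-1})=b(\lambda(\gamma))$ for $b\in B_m$.
\end{lemma}
\begin{proof}
By the definition of the braiding, $\delta_j$ fixes $F_m$ and sends $s$ to $(x_1\cdots x_j)s(x_1\cdots x_j)^{-1}$. The automorphisms which fix $F_m$ and conjugate $s$ by an element of $F_m$ form a group isomorphic to $F_m$. This group is normalised by $B_m$, which acts on it as on $F_m$. Since $K_m$ is generated by conjugates of $\delta_1$, we obtain a homomorphism $\lambda$ with the stated properties. It is surjective by (\ref{eq:bS}). A surjection between free groups of the same finite rank is an isomorphism.
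\end{proof}

We use the $(\infty,2)$-category $\Cospan_2(\ca Y)$ of iterated cospans \cite{HauS}. Its objects are those of $\ca Y$, and its $1$-morphisms are cospans. The space of $2$-morphisms from $A\to U\leftarrow A'$ to $A\to U'\leftarrow A'$ is the groupoid of cospans $U\to C\leftarrow U'$ whose legs agree on $A$ and on $A'$. We call $C$ the \emph{apex}. All compositions are given by pushout.

The construction involves only pushouts. It is therefore functorial in pushout-preserving functors and their natural isomorphisms, and it preserves finite products. So by (S2) the braiding makes $\Cospan_2(\ca Y)$ an $\ca E$-monoidal $(\infty,2)$-category. Here $\End(1_A)$ is the groupoid of objects under $A$, and $Z$ is the groupoid of arrows of $\ca Y$. This identification is natural in $\ca Y$, so the $\ca E$-algebra structure of $Z$ is the pointwise braided monoidal structure on arrows.

\subsection{The embedding theorem}

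We need presentations whose relators have the form $x_S$.

\begin{lemma}\label{lem:pres}
Every finitely presented group is the quotient of some $F_m$ by the normal closure of $x_1\cdots x_m$ and elements $x_{S_0},\dots,x_{S_q}$, where the $S_i$ are non-empty subsets of $\{1,\dots,m-1\}$.
\end{lemma}
\begin{proof}
Take a presentation with generators $g_1,\dots,g_p$, where $p\geq1$, and non-empty relators. List the new generators as follows: first the $g_j$, then symbols $\overline g_j$, then one symbol for each occurrence of a letter in a relator, in order of occurrence, and last a symbol $x_m$. Impose the relators $g_j\overline g_j$. Impose $\overline g_jy$ when $y$ stands for an occurrence of $g_j$, and $g_jy$ when it stands for an occurrence of $g_j^{-1}$. For each old relator, impose the product of the symbols for its letters. All of these have the form $x_S$. The further relator $x_1\cdots x_m$ only eliminates $x_m$.
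\end{proof}

\begin{theorem}\label{thm:groups}
Let $Q$ be a finitely presented group and let $n\geq5$. There are a finite computad of dimension $n-1$, and an $(n-1)$-cell $v$ of the free weak $n$-category of Segal type on it, such that $Q$ embeds in the group of constraint automorphisms of $v$.
\end{theorem}
\begin{proof}
By (S3) we may take $n=5$. Write $Q=F_m/N$ as in lemma(\ref{lem:pres}), and let $j_i$ be the size of $S_i$. We build a free $(\infty,4)$-category with one generating object $*$, naming the other generators by their role in $\ca B=\End(1_*)$. Adjoin an object $x$, and $1$-morphisms $d_j:x^{\otimes j}\to I$ for $0<j<m$. Put $c=x^{\otimes m}$ and
\[ f_i=(d_{j_i}\otimes d_{m-j_i})\,b_{S_i}:c\to I\qquad(0\leq i\leq q). \]
Adjoin $2$-morphisms $\alpha_i:f_{i-1}\Rightarrow f_i$ for $1\leq i\leq q$, and $t:1_I\Rightarrow1_I$. Let $u:f_0\Rightarrow f_q$ be the vertical composite of the $\alpha_i$, and put $v=u\ast\tau$. The map $u\ast\ell$ induces a homomorphism
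\[ \psi:F_m\xrightarrow{\ \lambda^{-1}\ }K_m\longrightarrow\Aut(v) \]
to the group of constraint automorphisms of $v$. We show that its kernel is $N$.

For each $i$, the interchange law gives an equivalence
\[ u\ast\phi\ \simeq\ (\alpha_q\cdots\alpha_{i+1})\circ(f_i\ast\phi)\circ(\alpha_i\cdots\alpha_1), \]
natural in $\phi\in\End(1_c)$. So $u\ast\ell$ factors up to homotopy through $f_i\ast\ell$, and the kernel of $\psi$ contains $\lambda(N(f_i))$. By lemma(\ref{lem:kill}), lemma(\ref{lem:lambda}) and (\ref{eq:bS}), this group contains $x_{S_i}$ and $x_1\cdots x_m$. Hence the kernel of $\psi$ contains $N$.

For the reverse inclusion we define a functor to the double delooping of $\Cospan_2(\ca Y)$. Send $x$ to $L$, and $d_j$ to the cospan
\[ F_j\longrightarrow F_j/\langle\!\langle x_1\cdots x_j\rangle\!\rangle\longleftarrow1. \]
Then $f_i$ is sent to $F_m\to F_m/N_i\leftarrow1$, where $N_i$ is the normal closure of $x_{S_i}$ and $x_1\cdots x_m$. Send $\alpha_i$ to the cospan of quotient maps
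\[ F_m/N_{i-1}\longrightarrow Q\longleftarrow F_m/N_i, \]
and send $t$ to the cospan $1\to M\leftarrow1$.

The maps $F_m/N_i\to Q$ are surjective, so the pushout of any one of them along itself is $Q$. Thus the image of $u$ has apex $Q$. The image of $\tau$ has apex $M\otimes L^{\otimes m}=\langle s\rangle*F_m$. By the description of $Z$ above, the loop $\ell(\gamma)$ acts on this apex as the braid $\gamma$ does. Horizontal composition with $u$ forms the pushout along $F_m\to Q$, so the image of $v$ has apex $\langle s\rangle*Q$. By lemma(\ref{lem:lambda}), $\psi(w)$ acts on this group by fixing $Q$ and sending $s$ to $w^{-1}sw$. That automorphism is the identity only when $w=1$ in $Q$. So the kernel of $\psi$ is contained in $N$.
\end{proof}

By a theorem of Higman there is a finitely presented group which contains a copy of every finitely presented group \cite[chapter IV]{LS}. Such a group has unsolvable word problem, and we may take it for $Q$.

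\begin{corollary}
For each $n\geq5$ there are a single finite computad of dimension $n-1$, and an $(n-1)$-cell $v$ of the free weak $n$-category of Segal type on it, such that the group of constraint automorphisms of $v$ contains every finitely presented group. There is a finite set of constraints $v\to v$ such that no algorithm decides whether a diagram built from them commutes.
\end{corollary}

\end{document}
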